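\documentclass[a4paper, UKenglish]{lipics-v2021}

\usepackage{amsmath, amssymb}
\usepackage{epigraph}
\usepackage{tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ssu}{X_{ssu}}
\DeclareMathOperator{\lcm}{lcm}

\title{A Group with Decidable Word Problem on Which the Sunny Side Up Is Not Sofic}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Non-sofic Sunny Side Up}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Automata over infinite objects}
\keywords{Sofic subshifts, finitely generated groups, special symbol property, pumping lemma}
\nolinenumbers

\begin{document}

\maketitle

\setlength\epigraphrule{0pt}
\epigraph{\textit{On ne fait pas d'automate\\ sans casser d'\oe ufs.}}{}

\begin{abstract}
The \emph{sunny side up} subshift consists of the configurations over $\{0,1\}$ that contain at most one $1$. Dahmani and Yaman asked whether it is sofic on every finitely generated group. The known counterexamples have undecidable word problem, and the question has remained open for groups with decidable word problem. We answer it negatively with a two-generated, amenable and residually finite group whose word problem is solvable in polynomial time. This follows from a pumping lemma for all sofic subshifts on this group: every pattern of the subshift extends to a configuration with an infinite normal subgroup of periods.
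\end{abstract}

\section{Introduction}

A subshift is sofic when membership can be certified by writing one of finitely many states at each position and checking local rules. Perhaps the simplest global property that one may wish to certify is that a symbol occurs at most once; the corresponding subshift is known as the \emph{sunny side up}. On $\Z$, each position only needs to record on which side the symbol lies. On $\Z^2$, it records this for both coordinates.

On a general finitely generated group, there are no coordinates to rely on. Dahmani and Yaman~\cite{DY} say that a group has the \emph{special symbol property} when its sunny side up is sofic. They needed this hypothesis on parabolic subgroups to code the boundary of a relatively hyperbolic group by a subshift of finite type. They proved that it holds for finitely generated abelian groups and hyperbolic groups and is stable under extensions, and they asked whether it can fail. It has since been established for the lamplighter group~\cite[Theorem~6.9]{lamplighter} and for self-simulable groups with decidable word problem~\cite{selfsim}.

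Aubrun, Barbieri and Sablik~\cite{ABS} found the first counterexamples, by showing that a recursively presented group with the special symbol property has decidable word problem. Their obstruction is computational: on these groups, the sunny side up is not even effectively closed. Whether there is a finitely generated counterexample \emph{with decidable word problem} is recorded as an open problem by Barbieri, Sablik and Salo~\cite[Section~8.8]{selfsim}, and to our knowledge it has remained so. The usual tools are of little help. Counting arguments need many patterns, whereas the sunny side up has $n+1$ patterns on a support of size $n$. Averaging arguments lose the symbol $1$, which has frequency zero.

Lower bounds are known for weaker models. On $\Z^2$, the sunny side up is not accepted by a deterministic one-head plane-walking automaton~\cite{planewalking}. Hellouin de Menibus and Perrotin~\cite[Section~4.2]{HP} extended this to existential automata by pumping. They cut accepting runs at repeated states and reassemble the pieces into runs so regular that a second $1$ can be added unnoticed. Against universal automata~\cite[Section~4.3]{HP}, they pump all the crossings of a band up to a common multiple, and only afterwards build a configuration that fits the new run.

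In this paper, we turn from runs that walk along a path to runs that label the whole group, that is, to arbitrary sofic subshifts. We cut a run into finite pieces and glue them back in another order along identical borders. The result lives on a different graph, so we build the group to fit: it acts on every graph that the procedure can output. We obtain a pumping lemma for all sofic subshifts on this group (Theorem~\ref{thm:pumping}), and it follows that the sunny side up is not sofic. The word problem can even be solved in polynomial time (Theorem~\ref{thm:main}). We deduce that the special symbol property does not pass to direct factors, and that it cannot be replaced by decidability of the word problem in the theorem of Dahmani and Yaman.

Several ingredients have a history. Our group is a cyclic extension of a union of rapidly growing finite groups, like the amenable lacunary hyperbolic groups of Olshanskii, Osin and Sapir~\cite{OOS}. Bartholdi and Salo~\cite{snakes} designed a group to fool another kind of finite-state device, namely tilings of paths. Balance equations between the two sides of a cut are a known tool in tiling problems~\cite{CGG,HM}. We split their solutions into small ones with the Steinitz lemma, as is done in integer programming~\cite{EW}.

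Our examples are not finitely presented; we return to this point in Section~\ref{sec:fp}.

\section{Configurations and Subshifts on Groups}

\subsection{Symbolic Dynamics}

Let $G$ be a group with a finite generating set $S$, and let $\Sigma$ be a finite alphabet. Elements of $G$ are \emph{positions} and elements of $\Sigma^G$ are \emph{configurations}. For $g\in G$, we put $\sigma^g(x)_h = x_{gh}$. If $\sigma^g(x)=x$, then $g$ is a \emph{period} of $x$. The periods of $x$ form a subgroup.

A \emph{pattern} is a map $p\in\Sigma^F$ with $F\subset G$ finite. It \emph{appears} in $x$ at position $g$ if $\sigma^g(x)|_F = p$. The configurations that avoid a given set of patterns form a \emph{subshift}, which is \emph{of finite type} (an SFT) if this set can be chosen finite. The image of an SFT by a letter-to-letter map is a \emph{sofic} subshift.

\begin{definition}[Sunny side up]
The subshift $\ssu(G)$ consists of all $x\in\{0,1\}^G$ such that $|x^{-1}(1)|\leq 1$.
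\end{definition}

The \emph{word problem} of $G$ asks whether a given word over $S\cup S^{-1}$ represents the identity. Permutations act on the right, so that $\omega\cdot ss' = (\omega\cdot s)\cdot s'$. An \emph{interval} is a finite set of consecutive integers.

\subsection{Recognising Runs}\label{sec:runs}

We describe sofic subshifts by automata, as in~\cite[Section~2.3]{HP}.

\begin{definition}
An \emph{automaton} is a triple $A=(V,E,\pi)$, where $V$ is a finite set of states, $E\subset V^2\times S$ and $\pi:V\to\Sigma$. A \emph{run} is a map $r:G\to V$ such that $(r(g),r(gs),s)\in E$ for all $g\in G$ and $s\in S$. The subshift \emph{recognised} by $A$ is $\{\pi\circ r : r \text{ is a run}\}$.
\end{definition}

The runs form an SFT, so every recognised subshift is sofic. The converse is the usual higher block coding: take as states the patterns of an SFT cover on a large ball, and let the edges check that they overlap correctly. By enlarging the ball, we can ensure that the state at each position $g$ determines the configuration on $gF$, for any finite set $F$ given in advance.

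\section{Towers and Associated Groups}

Our groups are assembled from finite groups, the $k$-th of which describes what is seen in $k$ consecutive levels of the Cayley graph.

\subsection{Definitions}

\begin{definition}[Tower]\label{def:tower}
For each $k\geq 0$, let $B_k$ be a finite group with a list $(a_1,\dots,a_k)$ of generators, where $B_0$ is trivial and $B_1=\Z/2\Z$. A tuple $(s_1,\dots,s_k)$ of elements of any group is \emph{admissible} if $a_i\mapsto s_i$ extends to a homomorphism defined on $B_k$. The sequence $(B_k)$ is a \emph{tower} if:
\begin{description}
\item[(T1)] an admissible tuple stays admissible when its first or last entry is removed;
\item[(T2)] an admissible tuple stays admissible when the identity is added at either end.
\end{description}
\end{definition}

Homomorphic images of admissible tuples are admissible, so it is enough to check both conditions on the lists of generators.

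\begin{definition}[Group of a tower]
Let $L$ be the group with generators $(a_i)_{i\in\Z}$ and with the relations stating that every tuple $(a_{i+1},\dots,a_{i+k})$ is admissible. The \emph{group of the tower} is $G=L\rtimes\langle t\rangle$, where $t$ has infinite order and $ta_it^{-1}=a_{i+1}$.
\end{definition}

The group $G$ is generated by $S=\{a,t\}$, where $a=a_0$. Each $a_i$ satisfies $a_i^2=1$. Every position is uniquely written $gt^i$ with $g\in L$ and $i\in\Z$; we think of $g$ as a column and of $i$ as a level. Since
\begin{equation}\label{eq:moves}
gt^i\, t = gt^{i+1} \qquad\text{and}\qquad gt^i\, a = (ga_i)\,t^i,
\end{equation}
the direction $t$ moves up a column, while the direction $a$ changes column in a way that depends on the level. For an interval $I$, we write
\[G_I=\langle a_i : i\in I\rangle \qquad\text{and}\qquad T_I=\{gt^i : g\in G_I,\ i\in I\}.\]
The sets $T_{[-N,N]}$ increase to $G$.

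\begin{lemma}\label{lem:retract}
For every interval $I$, the group $G_I$ with its list of generators is isomorphic to $B_{|I|}$. Erasing all letters $a_i$ with $i\notin I$ defines a homomorphism $L\to G_I$.
\end{lemma}

\begin{proof}
The relations of $L$ give a surjective homomorphism $B_{|I|}\to G_I$. Consider the sequence indexed by $\Z$ that lists the generators of $B_{|I|}$ on $I$ and equals the identity elsewhere. By (T1) and (T2), each of its tuples of consecutive entries is admissible. It therefore defines a homomorphism $L\to B_{|I|}$, which is a left inverse of the first one.
\end{proof}

In particular, $L$ is locally finite, $G$ is amenable, and $|B_k|$ is nondecreasing.

\subsection{Rich Towers}

The tower $B_k=(\Z/2\Z)^k$ yields the lamplighter group, on which the sunny side up is sofic. We go to the opposite extreme, and ask that the new relations of $B_{k+1}$ be invisible on small sets. For $k\geq 1$, put
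\[b_k=|B_k|,\qquad m_k=(kb_k)^{kb_k},\qquad D_k=b_k\,(2m_kb_k+1)^{m_k}.\]

\begin{definition}[Rich tower]\label{def:rich}
A tower is \emph{rich} if the following holds for every $k\geq1$. Whenever $s_1,\dots,s_{k+1}$ are permutations of a set with at most $2D_k$ elements, and both $(s_1,\dots,s_k)$ and $(s_2,\dots,s_{k+1})$ are admissible, the tuple $(s_1,\dots,s_{k+1})$ is admissible.
\end{definition}

\begin{proposition}\label{prop:rf}
The group of a rich tower is residually finite.
\end{proposition}

\begin{proof}
An element outside $L$ survives in a finite quotient of $G/L\cong\Z$. Let $g\in L\setminus\{1\}$. After conjugating by a power of $t$, we have $g\in G_{[1,k]}=B_k$ for some $k\geq 1$.

Let $(s_i)_{i\in\Z}$ be the $2k$-periodic sequence of permutations of $B_k$ in which $s_i$ is right multiplication by $a_i$ for $1\leq i\leq k$, and the identity for $k<i\leq 2k$. Tuples of at most $k$ consecutive entries are admissible by (T1) and (T2). Longer ones are admissible by induction, using richness and $b_k\leq D_j$ for $j\geq k$. Hence $G$ acts on the finite set $B_k\times\Z/2k\Z$ by
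\[(\omega,n)\cdot t=(\omega,n+1),\qquad (\omega,n)\cdot a_i=(\omega\cdot s_{n+i},n).\]
The element $g$ sends $(1,0)$ to $(g,0)$.
\end{proof}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is a two-generated, amenable and residually finite group $G$, with word problem solvable in polynomial time, such that $\ssu(G)$ is not sofic.
\end{theorem}

Section~\ref{sec:pumping} shows that $\ssu(G)$ is not sofic when $G$ is the group of any rich tower. Section~\ref{sec:wp} builds a rich tower with the required word problem.

\section{A Pumping Lemma for Sofic Subshifts}\label{sec:pumping}

Throughout this section, $G$ is the group of a rich tower.

\subsection{Pumping Elements}

On $\Z^2$, a walk is pumped along a vector. Here this role is played by the elements
\[z_j=(a_0a_j)^{e_j},\qquad\text{where } e_j=\lcm(1,2,\dots,D_j) \text{ and } j\geq 1.\]
Let $Z_k$ be the normal subgroup of $G$ generated by all $z_j$ with $j\geq k$.

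\begin{lemma}\label{lem:infinite}
For every $k\geq1$, the group $Z_k$ is infinite.
\end{lemma}

\begin{proof}
Let $n$ be the power of two such that $D_k<n\leq 2D_k$; it does not divide $e_k$. Consider the involutions $\alpha:u\mapsto -u$ and $\beta:u\mapsto 1-u$ of $\Z/n\Z$. The $(k+1)$-tuple $(\alpha,1,\dots,1,\beta)$ is admissible by (T2) and richness, so it defines an action of $G_{[0,k]}$. Since $\alpha\beta$ has order $n$, we get $z_k\neq1$.

The conjugates of $z_k$ by the powers of $t^{k+1}$ lie in groups $G_I$ for pairwise disjoint intervals $I$. By Lemma~\ref{lem:retract}, they are pairwise distinct.
\end{proof}

\begin{theorem}[Pumping lemma]\label{thm:pumping}
Let $X$ be a sofic subshift on $G$, let $x\in X$ and let $F\subset G$ be finite. There are $k\geq 1$ and $y\in X$ such that $y|_F=x|_F$ and every element of $Z_k$ is a period of $y$.
\end{theorem}

\begin{corollary}\label{cor:ssu}
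$\ssu(G)$ is not sofic.
\end{corollary}

\begin{proof}
Otherwise, apply Theorem~\ref{thm:pumping} to the configuration with a $1$ at the identity, taking for $F$ this single position. We obtain $y\in\ssu(G)$ that equals $1$ on the infinite set $Z_k$.
\end{proof}

The rest of the section proves Theorem~\ref{thm:pumping}. We need one fact about integer vectors, which amounts to removing loops from a walk that is confined to a box.

\begin{lemma}\label{lem:zerosum}
Let $m,b\geq 1$ be integers. Every finite family of vectors of $\{-b,\dots,b\}^m$ with sum zero can be partitioned into subfamilies with sum zero, each with at most $(2mb+1)^m$ members.
\end{lemma}

\begin{proof}
We use the Steinitz lemma with the constant of Grinberg and Sevast'yanov~\cite{GS}: for any norm on $\R^m$, a finite family of vectors of norm at most $b$ with sum zero can be ordered so that all partial sums have norm at most $mb$.

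For the supremum norm, the partial sums then take at most $Q=(2mb+1)^m$ values. If the family has more than $Q$ members, two of the first $Q+1$ partial sums coincide. The vectors between them form a nonempty subfamily with sum zero and at most $Q$ members. Remove it and repeat.
\end{proof}

\subsection{Strips}

Fix an automaton $A=(V,E,\pi)$ with directions $\{a,t\}$. A strip is a run of $A$ on a finite graph that is made of columns and levels, but need not be part of $G$.

\begin{definition}[Strip]
A \emph{strip} $W$ over an interval $I$ consists of a finite set $\Omega$ of \emph{columns} and, for each $i\in I$, a permutation $s_i$ of $\Omega$ and a map $r_i:\Omega\to V$, such that for all $\omega\in\Omega$:
\begin{itemize}
\item $(r_i(\omega),r_i(\omega\cdot s_i),a)\in E$ when $i\in I$;
\item $(r_i(\omega),r_{i+1}(\omega),t)\in E$ when $i,i+1\in I$.
\end{itemize}
For $k\leq|I|$, the strip is \emph{$k$-admissible} if any $k$ consecutive permutations $s_i$ form an admissible tuple.
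\end{definition}

For a subinterval $J\subset I$, the restriction $W|_J$ keeps all the columns and forgets the levels outside $J$. An \emph{isomorphism} between two strips over $I$ is a bijection between their columns that respects every $s_i$ and every $r_i$. The \emph{components} of $W$ are the orbits of $\langle s_i:i\in I\rangle$; each of them is itself a strip.

By~\eqref{eq:moves}, we can pass from runs to strips and back:
\begin{itemize}
\item A run $r$ gives, for each interval $I$, a strip with $\Omega=G_I$, $\omega\cdot s_i=\omega a_i$ and $r_i(\omega)=r(\omega t^i)$. It is $k$-admissible for every $k\leq|I|$.
\item If a strip over $I$ is $|I|$-admissible, then $G_I$ acts on its columns through $a_i\mapsto s_i$. Its \emph{unfolding} from a column $\omega_0$ is the map $T_I\to V$ given by $gt^i\mapsto r_i(\omega_0\cdot g)$. It satisfies the constraints of $A$ on all edges between positions of $T_I$.
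\end{itemize}

\subsection{Rewiring a Strip}

The next lemma is the heart of the proof. Intuitively, when two pieces of a strip are identical over several levels, we may exchange what lies above them and the automaton cannot tell. We use such exchanges to break large components into small ones, as in Figure~\ref{fig:rewire}. No piece is thrown away, which is why a pattern that occurs only once is not lost.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.7]
  \foreach \x in {1,3,5,7,11,13,15,17} {
    \draw (\x,0) to[bend right=80, looseness=1.8] (\x+1,0);
  }
  \foreach \x in {2,4,6,11,13,15,17} {
    \draw[very thick] (\x,0) to[bend left=80, looseness=1.8] (\x+1,0);
  }
  \draw[very thick] (1,0) to[bend left=50] (8,0);
  \foreach \x in {1,3,5,7,11,13,15,17} {
    \filldraw[fill=white] (\x,0) circle (0.14);
    \filldraw (\x+1,0) circle (0.14);
  }
  \draw[->] (8.9,0) -- (10.1,0);
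\end{tikzpicture}
\caption{\label{fig:rewire}A schematic rewiring. Dots are middle components, coloured by isomorphism type. Thin arcs are lower components and thick arcs are upper components. Each half is unchanged up to isomorphism, but one large component has become four small ones.}
\end{figure}

\begin{lemma}\label{lem:rewire}
Let $k\geq\max(|V|,2)$, and let $W$ be a $k$-admissible strip over $I$, where $|I|>k$. There is a strip $W'$ over $I$ such that:
\begin{enumerate}
\item $W'|_J$ is isomorphic to $W|_J$ for every subinterval $J$ with $|J|\leq k$;
\item the components of $W'|_J$ have at most $D_k$ columns for every subinterval $J$ with $|J|=k+1$;
\item $W'$ is $(k+1)$-admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
We first deal with a single subinterval $J=[i,i+k]$.

\proofsubparagraph{Cutting and gluing.}
Let $\varphi$ be an automorphism of $W|_{[i+1,i+k-1]}$. Define $W^\varphi$ on the same set of columns by
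\[
\begin{array}{lll}
\omega\cdot s'_j=\omega\cdot s_j, & r'_j(\omega)=r_j(\omega) & \text{for } j<i+k,\\[2pt]
\omega\cdot s'_j=\varphi^{-1}(\varphi(\omega)\cdot s_j),\quad & r'_j(\omega)=r_j(\varphi(\omega))\quad & \text{for } j>i.
\end{array}
\]
The two lines agree for $i<j<i+k$, because $\varphi$ is an automorphism on these levels. On the levels $j<i+k$, $W^\varphi$ is equal to $W$. On the levels $j>i$, it is isomorphic to $W$ through $\varphi$.

A subinterval that does not contain $J$ lies in one of these two ranges, so the restriction to it is unchanged up to isomorphism. Since $|J|\geq 3$, this covers all pairs of consecutive levels, and $W^\varphi$ is a strip.

\proofsubparagraph{Choosing $\varphi$.}
Call \emph{lower}, \emph{middle} and \emph{upper} the components of the restrictions of $W$ to $[i,i+k-1]$, $[i+1,i+k-1]$ and $[i+1,i+k]$, respectively. A lower or upper component is an orbit of an action of $B_k$, so it has at most $b_k$ columns. It is also a union of middle components.

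A middle component with $n\leq b_k$ numbered columns is described by giving an image and a state for each column on each of $k-1$ levels. As $|V|\leq k$, the number of isomorphism types of middle components is at most
\[\sum_{n=1}^{b_k}(n|V|)^{n(k-1)}\leq b_k\,(kb_k)^{(k-1)b_k}\leq m_k.\]

To each lower component, associate the vector of $\Z^{m_k}$ that counts its middle components of each type. To each upper component, associate the opposite of the vector defined in the same way. All entries are at most $b_k$ in absolute value. Every middle component lies in exactly one lower and one upper component, so these vectors sum to zero. Partition them by Lemma~\ref{lem:zerosum}.

For each part $c$, let $U_c$ be the union of its lower components and $U'_c$ the union of its upper components. Both $(U_c)$ and $(U'_c)$ are partitions of $\Omega$, and
\[|U_c|\leq b_k(2m_kb_k+1)^{m_k}=D_k.\]
Since the part has sum zero, $U_c$ and $U'_c$ contain equally many middle components of each type. Match them by isomorphisms. Doing this for every $c$ defines an automorphism $\varphi$ of $W|_{[i+1,i+k-1]}$ with $\varphi(U_c)=U'_c$.

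In $W^\varphi$, the set $U_c$ is invariant under $s'_i,\dots,s'_{i+k-1}$, being a union of lower components. It is invariant under $s'_{i+k}$ because $U'_c$ is invariant under $s_{i+k}$. Thus the components of $W^\varphi|_J$ have at most $D_k$ columns.

\proofsubparagraph{Treating all subintervals.}
Perform this operation for each subinterval of size $k+1$ in turn. Each operation preserves, up to isomorphism, the restrictions to all other subintervals of size at most $k+1$. It therefore keeps the strip $k$-admissible and does not undo the earlier operations. The final strip $W'$ satisfies 1 and 2.

Finally, let $|J|=k+1$ and restrict the permutations $(s'_j)_{j\in J}$ to one component of $W'|_J$. The first $k$ of them form an admissible tuple by 1, and so do the last $k$. By 2 and richness, the whole tuple is admissible. This holds on every component, which proves 3.
\end{proof}

\subsection{Back to the Group}

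\begin{proof}[Proof of Theorem~\ref{thm:pumping}]
Let $A=(V,E,\pi)$ recognise $X$, and let $r$ be a run with $\pi\circ r=x$. Choose an interval $J$ such that $F\subset T_J$ and whose size $k$ is at least $\max(|V|,2)$.

Let $I=[-N,N]$ strictly contain $J$, and let $W$ be the strip given by $r$ over $I$. Apply Lemma~\ref{lem:rewire} with parameters $k,k+1,\dots,|I|-1$ in succession. Each application provides the hypothesis of the next, and the one with parameter $j$ preserves restrictions to at most $j$ levels up to isomorphism. We obtain a strip $W^*$ over $I$ such that:
\begin{itemize}
\item $W^*$ is $|I|$-admissible;
\item $W^*|_J$ is isomorphic to $W|_J$;
\item if $j\geq k$ and $[n,n+j]\subset I$, the components of $W^*|_{[n,n+j]}$ have at most $D_j$ columns.
\end{itemize}
Let $\omega_0$ be the column of $W^*$ that corresponds to the column $1\in G_I$ of $W$ under the isomorphism of the second item. Let $r^N:T_I\to V$ be the unfolding of $W^*$ from $\omega_0$. For $g\in G_J$ and $i\in J$, we have
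\[r^N(gt^i)=r^*_i(\omega_0\cdot g)=r_i(g)=r(gt^i),\]
so $r^N$ agrees with $r$ on $T_J$.

By compactness, a subsequence of $(r^N)$ converges pointwise to a map $r^\infty:G\to V$. Every edge lies in $T_{[-N,N]}$ for large $N$, so $r^\infty$ is a run. Hence $y=\pi\circ r^\infty$ belongs to $X$ and agrees with $x$ on $F$.

It remains to find the periods. Let $j\geq k$. A conjugate of $z_j$ has the form
\[z=u\,(a_na_{n+j})^{e_j}\,u^{-1},\qquad u\in L,\ n\in\Z.\]
Fix a position $gt^i$, and take $N$ so large that $u,g\in G_I$, $i\in I$ and $[n,n+j]\subset I$. By the third item, all cycles of $a_na_{n+j}$ on the columns of $W^*$ have length at most $D_j$. These lengths divide $e_j$, so $z$ fixes every column. Therefore
\[r^N(zgt^i)=r^*_i(\omega_0\cdot zg)=r^*_i(\omega_0\cdot g)=r^N(gt^i).\]
In the limit, $z$ is a period of $r^\infty$, and so of $y$. These elements $z$ generate $Z_k$.
\end{proof}

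\section{A Rich Tower with an Easy Word Problem}\label{sec:wp}

\begin{proposition}\label{prop:wp}
There is a rich tower whose group has word problem solvable in polynomial time.
\end{proposition}

For decidability alone, we could define $B_{k+1}$ by its action on all the tuples of Definition~\ref{def:rich}. However, there are too many of them to try on a short word. We therefore enlarge $B_{k+1}$, so that its new relations are longer than the time needed to list these tuples.

\subsection{Construction}

Start with $B_0$ and $B_1$, and put $\tau_1=0$. Let $k\geq1$, and assume that $B_0,\dots,B_k$ have been built and satisfy (T1) and (T2) as far as tuples of length at most $k$ are concerned. The maps $a_i\mapsto a_i$ and $a_i\mapsto a_{i+1}$ from $B_{k-1}$ to $B_k$ are homomorphisms by (T1), and they have left inverses by (T2). Hence the group
\[P_{k+1}=\langle a_1,\dots,a_{k+1}\mid (a_1,\dots,a_k)\text{ and }(a_2,\dots,a_{k+1})\text{ are admissible}\rangle\]
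is a free product of two copies of $B_k$, its \emph{factors}, amalgamated over $\langle a_2,\dots,a_k\rangle\cong B_{k-1}$. We compute two kinds of representations of $P_{k+1}$.

\subparagraph*{Tests.}
A \emph{test} is a $(k+1)$-tuple of permutations of $\{1,\dots,n\}$, for some $n\leq 2D_k$, whose first $k$ entries and last $k$ entries are admissible. Each test defines an action of $P_{k+1}$. We list all the tests.

Letting $B_k$ act on itself by right multiplication and numbering its elements, we get two particular tests, $(a_1,\dots,a_k,1)$ and $(1,a_1,\dots,a_k)$. Indeed, $b_k\leq 2D_k$, and the required $k$-tuples are admissible by the induction hypothesis.

\subparagraph*{Matrices.}
We also compute a faithful representation $\rho:P_{k+1}\to \mathrm{GL}_d(\Z)$ for some $d$, by the following standard procedure.

Let $K$ be the normal subgroup of finite index formed by the elements that act trivially in all tests. Because of the two particular tests, $K$ meets both factors trivially. It thus acts freely on the Bass--Serre tree, and is the fundamental group of the finite quotient graph~\cite[Chapter~I]{Serre}. This graph can be computed from the finite group $P_{k+1}/K$, and a spanning tree gives a free basis of $K$.

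Send this basis to a free family in $\mathrm{SL}_2(\Z)$, and let $\rho$ be the induced representation of $P_{k+1}$. It is faithful, since $K$ acts faithfully on the first block and the other elements permute the blocks nontrivially.

\subparagraph*{The next group.}
A single algorithm outputs the tests and the matrices $\rho(a_i)$, written in binary, from the data of the previous stages. Let $\tau_{k+1}$ be $\tau_k$ plus its running time at this stage, and let $M_{k+1}=2^{2\tau_{k+1}^2+2}$. We define $B_{k+1}$ as the quotient of $P_{k+1}$ by the elements that act trivially in all tests and whose matrix is the identity modulo $M_{k+1}$.

This group is finite. Condition (T1) holds because it is a quotient of $P_{k+1}$. Every test is admissible, which gives richness. Applied to the two particular tests, it also gives (T2). We have built a rich tower; let $G$ be its group.

\begin{lemma}\label{lem:short}
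Let $j\geq2$. Two words of length at most $\tau_j$ over $a_1,\dots,a_j$ that are equal in $G$ are equal in $P_j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:retract}, the words are equal in $B_j$, so their matrices agree modulo $M_j$. The dimension $d$ and the absolute values of the entries of each $\rho(a_i)$ are at most $2^{\tau_j}$. The entries of both products are thus bounded in absolute value by $(d2^{\tau_j})^{\tau_j}\leq 2^{2\tau_j^2}<M_j/2$. So the two matrices are equal, and $\rho$ is faithful.
\end{proof}

\subsection{Solving the Word Problem}

Since $a_i^2=1$, we only need words over the letters $a_i$, without inverses. The \emph{span} of a nonempty word is the size of the smallest interval that contains its indices. The word is \emph{reducible} if erasing all occurrences of its lowest letter, or all occurrences of its highest letter, does not change its value in $G$. A \emph{subword} is a block of consecutive letters.

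\begin{lemma}\label{lem:reducible}
Let $k\geq1$. Every reducible word of length at most $\tau_{k+1}$ has a reducible subword of span at most $k$.
\end{lemma}

\begin{proof}
By induction, it is enough to show that such a word $u$ of span $j>k$ has a reducible subword of smaller span. Shift the indices so that its extreme letters are $a_1$ and $a_j$. In $G$, $u$ is equal to a shorter word that omits one of them. As $\tau_j\geq\tau_{k+1}$, Lemma~\ref{lem:short} gives the same equality in $P_j$. So $u$ belongs to a factor of $P_j$.

Cut $u$ as $u_1\cdots u_n$, with $n\geq2$, into subwords that alternately contain $a_1$ but not $a_j$, and $a_j$ but not $a_1$. By the normal form theorem for amalgamated products~\cite[Chapter~I]{Serre}, an alternating product of at least two elements of the factors, none of them in the amalgamated subgroup, belongs to neither factor. Hence some $u_h$ belongs to $\langle a_2,\dots,a_{j-1}\rangle$, in $P_j$ and therefore in $G$.

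The erasing homomorphism $L\to G_{[2,j-1]}$ of Lemma~\ref{lem:retract} then fixes the value of $u_h$. It erases exactly the lowest or exactly the highest letter of $u_h$. So $u_h$ is reducible, and its span is less than $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Take a word of length $\ell$ over $a^{\pm1},t^{\pm1}$. If the exponents of $t$ do not sum to zero, it is not the identity. Otherwise, use~\eqref{eq:moves} to rewrite it as a word $w$ of length at most $\ell$ over the letters $a_i$ with $|i|\leq\ell$.

Simulate the stages of the construction, and stop as soon as their total running time exceeds $\ell$. This takes polynomial time and finds $k$ such that $\tau_k\leq\ell<\tau_{k+1}$. If $k\geq2$, the tests and matrices that define $B_k$ have been written down and have total size at most $\ell$, and $M_k$ has $O(\ell^2)$ bits. We can therefore compare two words of length at most $\ell$ in $B_k$ in polynomial time. This is also clear for $k=1$. By Lemma~\ref{lem:retract}, we can decide in polynomial time whether a subword of span at most $k$ is reducible.

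As long as $w$ has a reducible subword of span at most $k$, perform the corresponding erasure in this subword. This shortens $w$ and preserves its value, so there are at most $\ell$ rounds, each examining at most $\ell^2$ subwords.

A nonempty word that represents the identity is reducible, because erasing its highest letter amounts to applying a homomorphism. By Lemma~\ref{lem:reducible}, the process cannot stop on such a word. So the input is the identity if and only if the final word is empty.
\end{proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:wp}, Corollary~\ref{cor:ssu} and Proposition~\ref{prop:rf}.

\section{Products and Boundaries}

In this section, $G$ is the group built in Section~\ref{sec:wp}.

\subsection{Direct and Free Products}

\begin{proposition}\label{prop:direct}
Let $F_2$ be the free group of rank two. Then $\ssu(G\times F_2)$ is sofic. Hence the special symbol property does not pass to direct factors.
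\end{proposition}

\begin{proof}
We use~\cite[Theorem~1.2]{freeext}. It states that, if $H$ is finitely generated with decidable word problem, $X$ is an effectively closed subshift on $H$ and $N$ is non-amenable, then the configurations on $H\times N$ that carry an element of $X$ on each coset of $H$ form a sofic subshift.

The subshift $\ssu(G)$ is effectively closed, since its forbidden patterns can be enumerated using the word problem. Apply the theorem, and add the local rule that symbols are constant along $F_2$. We find that the configurations $(g,f)\mapsto x_g$ with $x\in\ssu(G)$ form a sofic subshift. So do the configurations $(g,f)\mapsto x'_f$ with $x'\in\ssu(F_2)$, because $\ssu(F_2)$ is sofic~\cite{DY} and $G$ is finitely generated. The pointwise products of configurations of these two kinds form $\ssu(G\times F_2)$.
\end{proof}

Free products behave in the opposite way.

\begin{proposition}\label{prop:free}
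Let $H$ be a finitely generated group and $X$ a sofic subshift on $G*H$. Every pattern of $X$ appears, in some configuration of $X$, at infinitely many positions of $G$. In particular, $\ssu(G*H)$ is not sofic.
\end{proposition}

\begin{proof}
Take as directions $a$, $t$ and generators of $H$. By Section~\ref{sec:runs}, $X$ is recognised by an automaton with a state $v$, used by some run, that forces the given pattern to appear wherever it occurs. Delete the states that no run uses. By shifting and restricting runs, every remaining state is the value at the identity of a run on $G$ and of a run on $H$.

The runs on $G$ form an SFT. By Theorem~\ref{thm:pumping}, one of them takes the value $v$ infinitely often. We extend it to $G*H$. The left cosets of $G$ and of $H$ form a tree, in which two cosets are adjacent when they meet. Visit this tree outwards from $G$. Each new coset contains exactly one position that is already labelled, and we fill the coset with a run that has the right state there. Every edge of the Cayley graph lies in one coset, so the result is a run on $G*H$.
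\end{proof}

Free products preserve decidability of the word problem. Thus every finitely generated group with decidable word problem is a free factor of such a group without the special symbol property.

\subsection{Boundaries of Relatively Hyperbolic Groups}

Dahmani and Yaman~\cite{DY} prove that, if the maximal parabolic subgroups of a relatively hyperbolic group have the special symbol property, then its boundary is a continuous equivariant image of an SFT. Here a group acts on configurations by $g\cdot x=\sigma^{g^{-1}}(x)$. Their hypothesis cannot be traded for a solution to the word problem.

\begin{corollary}
The group $G*\Z$ has decidable word problem and is hyperbolic relative to $G$, but its Bowditch boundary is not a continuous equivariant image of an SFT.
\end{corollary}

\begin{proof}
We use the following standard facts~\cite{Bowditch}. The group $G*\Z$ is hyperbolic relative to $G$. Its boundary is a compact metrisable space with more than one point. The subgroup $G$ fixes a point $\xi$ and acts properly discontinuously on the complement of $\xi$.

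Suppose that $f$ is a continuous equivariant map from an SFT $X$ onto the boundary. By continuity, there is a pattern $p\in\Sigma^F$ of $X$ such that the compact set $C=f(\{x\in X : x|_F=p\})$ does not contain $\xi$. By Proposition~\ref{prop:free}, $p$ appears in some $y\in X$ at infinitely many positions $g\in G$. Then $f(y)\in gC$ for all these $g$, which contradicts proper discontinuity.
\end{proof}

\section{Conclusion}

\subsection{Summary and open questions}

We showed that the sunny side up can fail to be sofic on a group whose word problem is easy. The reason is combinatorial: the group acts on so many finite graphs that every run can be rearranged into one with infinitely many periods, while any given finite part is kept.

Some questions remain:
\begin{enumerate}
\item Is the sunny side up sofic on every finitely presented group with decidable word problem?
\item Is there a torsion-free or a solvable counterexample with decidable word problem? Lemma~\ref{lem:rewire} needs finite components, and it gives no control on the permutation groups that it creates.
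\item For which towers is the sunny side up sofic? The lamplighter group and rich towers are two extremes.
\end{enumerate}

\subsection{Finitely Presented Groups}\label{sec:fp}

Our method does not reach the first question. By a theorem of Bieri and Strebel~\cite{BS}, a finitely presented group that maps onto $\Z$ is an HNN extension of a finitely generated subgroup of the kernel. If the kernel is locally finite, the group is thus virtually free, and it has the special symbol property. Embedding our group in a finitely presented one is not enough either: Proposition~\ref{prop:direct} shows that the property can be regained in a larger group.

\subsection{Walking Automata}

On $\Z^2$, the sunny side up separates universal plane-walking automata from existential ones~\cite{HP}. The proof in~\cite[Section~3.2]{HP} that alternating automata define sofic subshifts labels each position with the set of states that accept from there, and it applies to any finitely generated group. On our group, therefore, no number of alternations allows a single head to accept the sunny side up. It would be interesting to find a group on which some alternating automaton accepts it, but no universal one does.

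\end{document}
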